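\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathcal{F}}
\newcommand{\EE}{\textup{\textsc{Equilibrium Existence}}}

\title{\bf Schelling Games on Graphs of Small Degree and on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Schelling game, agents of $k$ types occupy the nodes of a graph. A strategic agent jumps to an empty node if this raises the fraction of her neighbors who share her type, while a stubborn agent never moves. Deciding whether an equilibrium exists is known to be NP-complete on graphs of unbounded degree, and an equilibrium always exists on graphs of maximum degree two. We show that the problem is NP-complete on planar graphs of maximum degree three for every $k\ge3$, and of maximum degree four for $k=2$. Without stubborn agents, it is NP-complete for maximum degree $k+2$ and, with two types, on planar graphs of maximum degree six. On trees it is W[1]-hard with respect to $k$, even without stubborn agents, and the known $n^{O(k)}$ algorithm has an asymptotically optimal exponent under the Exponential Time Hypothesis. The case of two types and maximum degree three remains open.
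\end{abstract}

\section{Introduction}
New York has millions of residents, but a typical block of the Manhattan grid faces just four others. Cities are flat, and each home in them has few immediate neighbors. The model of residential segregation due to \citet{S69,S71} reflects this: its agents live on a line or on a grid, and relocate when too few of the agents around them are of their own type.

Following \citet{CLM18}, a line of work treats these agents as players of a game. We study the model of \citet{EGISV19} (see also the journal version by \citealp{AEGISV21}). Here the city is an arbitrary graph, called the \emph{topology}. Some agents are \emph{stubborn} and stay put, and the others are \emph{strategic} and jump to empty nodes to maximize the fraction of same-type agents among their neighbors. Elkind et al.\ proved that deciding whether an equilibrium exists is NP-complete for every number $k\ge2$ of types. \citet{KBFN24} strengthened this by showing hardness for two types with no stubborn agents.

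Both reductions produce topologies of unbounded degree that need not be planar. This leaves open whether the problem is hard on graphs that resemble a city, and Elkind et al.\ gave two reasons to hope otherwise. An equilibrium always exists if the maximum degree is two, and on trees existence can be decided in time $n^{O(k)}$, where $n$ is the number of agents. They asked whether the latter result can be improved to fixed-parameter tractability in $k$.

\subsection{Our contribution}
We show that hardness begins almost immediately beyond these two positive results. In Section~\ref{sec:existence} we give a game without an equilibrium on a tree of maximum degree three; the example of \citet{EGISV19} has degree four.

Our main theorem, in Section~\ref{sec:complexity}, states that equilibrium existence is NP-complete on connected planar topologies of maximum degree $\Delta$ for all $k\ge2$ and $\Delta\ge3$, with the one possible exception of $(k,\Delta)=(2,3)$. For every $k\ge3$ this determines the exact degree at which the problem becomes hard. For $k=2$ the threshold is three or four, and we have not been able to decide which. Unlike the reduction of Elkind et al., ours uses strategic agents of more than one type.

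Section~\ref{sec:strategic} concerns games in which every agent is strategic. We prove NP-completeness for maximum degree $k+2$, for each $k\ge2$. Thus, in the two-type setting of \citet{KBFN24}, degree four suffices. For two types we also prove NP-completeness on planar topologies of maximum degree six with a single empty node. Finally, we answer the question about trees in the negative, unless FPT${}={}$W[1]. The problem is W[1]-hard with respect to $k$, and under the Exponential Time Hypothesis (ETH) it cannot be solved in time $f(k)\,n^{o(k)}$ for any function $f$.

\subsection{Other related work}
\citet{E19} study the convergence of improving moves, and \citet{AEGV20} and \citet{BBLM22} study the variant in which agents swap locations. \citet{BSV21} and \citet{DEG22} consider the computation of assignments with high welfare. In particular, Deligkas et al.\ show that welfare maximization is NP-hard on cubic graphs and W[1]-hard with respect to $k$ on trees. Those results do not settle equilibrium existence, because a game can have equilibria even when all of its assignments have low welfare.

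Several of our ingredients have precedents. Attaching a small unstable gadget, which can be calmed only by solving a hard problem, is the strategy of \citet{EGISV19}. Lemma~\ref{lem:cover} is a planar, error-tolerant version of the connection between vertex covers and stopping sets of codes found by \citet{KS07}. Replacing vertices by large subcubic gadgets in partition problems, as we do in Lemma~\ref{lem:wall}, goes back at least to \citet{BJ92}.

\section{The Model}\label{sec:model}
A \emph{$k$-typed Schelling game} has $n$ agents, partitioned into $k$ nonempty types, and a simple undirected graph $G=(V,E)$ with $|V|>n$. Distinct agents are \emph{friends} if they have the same type, and \emph{enemies} otherwise. Each agent is stubborn or strategic. Each stubborn agent has her own prescribed node, and the other nodes are called \emph{free}. An \emph{assignment} puts the stubborn agents on their prescribed nodes and the strategic agents on distinct free nodes. We often refer to types by colors, and give an occupied node the color of its occupant.

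A strategic agent adjacent to $f$ friends and $e$ enemies has utility $f/(f+e)$ if $f>0$, and $0$ otherwise. An empty node \emph{offers} her the utility that she would have after moving there alone. An assignment is an \emph{equilibrium} if no empty node offers a strategic agent more than her current utility. \EE{} is the problem of deciding whether a given game has an equilibrium. It belongs to NP, so we only prove hardness.

We will repeatedly use the following observations.

\begin{lemma}\label{lem:basic}
The following hold in every equilibrium.
\begin{enumerate}
\item[(i)] If an empty node has occupied neighbors and all of them have type $T$, then every strategic agent of type $T$ has utility $1$, except possibly an agent who is the only occupied neighbor of that node.
\item[(ii)] If a strategic agent has utility $0$, then no empty node is adjacent to a friend of hers.
\end{enumerate}
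If all agents are strategic and $v$ is the only empty node, then also:
\begin{enumerate}
\item[(iii)] If $v$ has degree greater than $k$, then it is adjacent to fewer than $k$ leaves.
\item[(iv)] If $v$ is a leaf with neighbor $p$, then the nodes with the color of $p$ are exactly $p$ and a union of components of $G-\{v,p\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from the definitions. For (iii), suppose that $v$ is adjacent to $k$ leaves and one further node. Two of these $k+1$ nodes are occupied by friends. One of the two is on a leaf and has utility $0$, contrary to (ii). For (iv), part (i) shows that every node other than $p$ that has the color of $p$ has only neighbors of that color.
\end{proof}

\section{Existence of Equilibria}\label{sec:existence}
As a warm-up, we show that the existence guarantee for maximum degree two \citep[Theorem~3.1]{EGISV19} does not extend to degree three. The tree below was used by \citet{AEGV20} for swap games. The proof illustrates a theme of Section~\ref{sec:strategic}: leaves tend to copy the color of their parent, which imposes divisibility constraints.

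\begin{theorem}\label{thm:example}
There is a $2$-typed game with no stubborn agents and no equilibrium whose topology is a tree of maximum degree three.
\end{theorem}

\begin{proof}
The root has three children, each of which has two leaf children. There are four red and five blue agents, so one node is empty. Consider an equilibrium. By Lemma~\ref{lem:basic}(iii), the empty node is not a child of the root. If it is a leaf, then Lemma~\ref{lem:basic}(iv) gives a type with $1$, $2$, $8$ or $9$ agents, which is false. Hence the root is empty. If its children all have the same color, then by Lemma~\ref{lem:basic}(i) so do all the leaves, which is impossible. Otherwise, by Lemma~\ref{lem:basic}(ii), every leaf has the color of its parent. Then the size of each type is divisible by three, a contradiction.
\end{proof}

\section{Computational Complexity}\label{sec:complexity}
We can now state our main result.

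\begin{theorem}\label{thm:main}
\EE{} is NP-complete on connected planar topologies
\begin{itemize}
\item of maximum degree three, for every $k\ge3$;
\item of maximum degree four, for $k=2$.
\end{itemize}
\end{theorem}

We reduce from \textsc{Vertex Cover}, which is NP-complete on $2$-connected cubic planar graphs \citep{M01}. Let $H=(X,Y)$ be such a graph, embedded in the plane with face set $\F$. We ask whether $H$ has a vertex cover of size at most $s$, where $s<|X|$.

Call the members of $X\cup\F$ \emph{elements}. For every face $f$ and every edge $uv$ on its boundary, form the \emph{triple} $\{f,u,v\}$. There are $2|Y|$ triples, and each vertex lies in six of them. The incidence graph of elements and triples is planar: put a point $f$ inside each face, divide the face into triangles $fuv$, and draw each triple inside its triangle. A set $A$ of elements \emph{violates} a triple if it contains exactly one member of that triple.

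\begin{lemma}\label{lem:cover}
If $C$ is a vertex cover of $H$, then $C\cup\F$ violates no triple. Conversely, if a nonempty set $A$ of elements violates at most one triple, then $A\cap X$ is a vertex cover.
\end{lemma}

\begin{proof}
The first statement is immediate. For the second, call a face \emph{clear} if $A$ contains neither the face nor any vertex on its boundary. Suppose that an edge $uv$ on a face $f$ is uncovered and that $\{f,u,v\}$ is not violated. Then $f\notin A$. The boundary of $f$ is a cycle, and all but at most one of its edges have both ends or neither end in $A$. Hence $f$ is clear.

Now suppose that some edge is uncovered. It lies in two triples, so at least one of its two faces is clear. If a clear face shares an edge $uv$ with a face $f'$, then $f'$ is clear as well, unless $\{f',u,v\}$ is violated. Since $H$ has no loops, its dual graph stays connected after the deletion of any one edge. Thus all faces are clear and $A$ is empty, a contradiction.
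\end{proof}

Both parts of Theorem~\ref{thm:main} use the following graph $M$. Throughout this section, every stubborn agent is initially placed on a leaf of her own.
\begin{itemize}
\item A \emph{hexagon} is a cycle of six free nodes. Two opposite nodes are its \emph{poles}, and the two paths between them are its \emph{sides}. Each of the four other nodes, called \emph{side nodes}, is adjacent to one stubborn blue agent.
\item Each element has a \emph{ring}, which is a cyclic sequence of hexagons and single free nodes called \emph{ports}. Consecutive members of the sequence are joined by an edge, with a hexagon using one pole in each direction. The ring has one port for each triple containing the element, in the cyclic order given by the embedding. Between successive ports there are three hexagons if the element is a face, and $\ell=2|Y|$ hexagons if it is a vertex.
\item Each triple has a free node, its \emph{junction}, which is adjacent to its three ports.
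\end{itemize}
The graph $M$ is planar, and each of its free nodes has degree three. The \emph{outer neighbor} of a pole is its neighbor outside its hexagon. Let $\mu$ be the number of free nodes of $M$, and put
\[
g=6(2\ell+1)s+14|Y|.
\]
This is the number of poles and ports on the rings of $s$ vertices and of all faces.

For a vertex cover $C$ with $|C|\le s$, the \emph{standard coloring} of $M$ is defined as follows. On the rings of $C\cup\F$, poles and ports are green and side nodes are empty. All other rings are blue, and all junctions are empty. This uses at most $g$ green agents, and every strategic agent in $M$ has utility $1$. An empty side node has one blue and one green neighbor, and a junction has at least two green neighbors. So no node of $M$ offers more than $1/2$ to a blue agent outside $M$.

The next lemma provides a converse, which tolerates a few red agents. A node is \emph{non-blue} if it is red, green or empty.

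\begin{lemma}\label{lem:spread}
Suppose that each free node of $M$ is blue, green, red or empty, that at most $g$ nodes are green, and that the red nodes, if any, form a connected set of size two or three. Suppose also that some node is non-blue, and that:
\begin{enumerate}
\item[(P1)] every non-blue node has at most one blue neighbor;
\item[(P2)] every empty node with a blue neighbor has a red or green neighbor;
\item[(P3)] no green node has a blue or red neighbor, and every green pole has a green neighbor.
\end{enumerate}
Then $H$ has a vertex cover of size at most $s$.
\end{lemma}

\begin{proof}
Call a hexagon \emph{lit} if it has a non-blue node, and \emph{spoiled} if it has a red node. Because of its stubborn neighbor, a side node is never green, and if it is non-blue, then by (P1) so are both its free neighbors. Also by (P1), a non-blue pole is adjacent to a non-blue side node. Hence a lit hexagon has a side that is entirely non-blue, including both poles.

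If such a hexagon is unspoiled, the two side nodes on that side are empty, so by (P2) both poles are green. By (P3), their outer neighbors are green too. If an outer neighbor is a port, then all neighbors of that port are non-blue. Thus the next hexagon in each direction along the ring is lit.

The red nodes are pairwise at distance at most two. So at most two hexagons are spoiled, and if there are two, they are consecutive on a ring and their facing poles are red. This has two consequences. First, at most one port is adjacent to a spoiled hexagon. Second, the unspoiled hexagons of each ring are consecutive, so either all or none of them are lit. Let $A$ be the set of elements whose unspoiled hexagons are lit.

\medskip\noindent{\bf The set $A$ violates at most one triple.}
Consider a triple none of whose ports is adjacent to a spoiled hexagon, and suppose that one of its elements is in $A$. The corresponding port is green, so the junction is non-blue. By (P1), a second port of the triple is non-blue, and by (P1) again, so is a pole adjacent to that port. Hence a second element of the triple is in $A$.

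\medskip\noindent{\bf The set $A$ is nonempty.}
Suppose otherwise, so that all unspoiled hexagons are blue. By (P1), a port that is not adjacent to a spoiled hexagon is blue. So at most one port is non-blue, and by (P1) all junctions are blue. If no hexagon is spoiled, then every node is blue, contrary to our assumption.

Let $Q$ be a spoiled hexagon. Its poles are at distance three, so they are not both red. Choose a pole $a$ of $Q$ that is not red. If there is a second spoiled hexagon, then $a$ faces away from it. The outer neighbor of $a$ is therefore a pole of an unspoiled hexagon, or a port whose other two neighbors are blue. In both cases it is blue.

As $Q$ is lit, $a$ is non-blue, and by (P3) it is empty. By (P1), both side nodes adjacent to $a$ are non-blue, and by (P2) one of them is red. The other is either red or empty, and in the latter case (P2) forces the next side node to be red. A connected set that avoids $a$, contains a side node adjacent to $a$, and contains a side node on the other side of $Q$ has at least four nodes. This is a contradiction.

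\medskip
By Lemma~\ref{lem:cover}, $A\cap X$ is a vertex cover. A vertex ring has $6\ell$ hexagons, and lit unspoiled hexagons have two green poles. Therefore
\[
12\ell\,|A\cap X|\le g+4=12\ell s+6s+14|Y|+4<12\ell(s+1),
\]
where we used $s\le|Y|$, $|Y|\ge6$ and $\ell=2|Y|$. Thus $|A\cap X|\le s$.
\end{proof}

It remains to add gadgets that enforce the hypotheses of Lemma~\ref{lem:spread}. We describe them as separate components, each with a stubborn leaf. To make the topology connected, draw every component with one stubborn leaf on its outer face and join these leaves in a path. This preserves planarity and the degree bounds, and changes the neighborhood of no free node. Further types can be added by extending the path with stubborn agents. The next two lemmas therefore prove Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:three}
\EE{} is NP-hard for $k=3$ on planar topologies of maximum degree three.
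\end{lemma}

\begin{proof}
There are three red, $\mu+1$ blue and $g$ green strategic agents. The topology consists of $M$ and the following components.
\begin{itemize}
\item \emph{Green shelters}: a free node adjacent to one stubborn green agent.
\item \emph{Blue shelters}: a free node adjacent to one stubborn blue and one stubborn green agent.
\item Two \emph{traps}: for $i=1,2$, a free node $x_i$ adjacent to a free leaf $y_i$, one stubborn red agent and one stubborn green agent.
\end{itemize}
There are more shelters of each kind than strategic agents.

Suppose that $H$ has a vertex cover of size at most $s$. Take the standard coloring, and recolor one green port and its two adjacent poles red. Put the remaining green and blue agents in shelters of their own color. All strategic agents have utility $1$, except for the sheltered blue agents. These have utility $1/2$ and are offered at most $1/2$ everywhere. So we have an equilibrium.

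Conversely, consider an equilibrium. A shelter of each kind is empty, so strategic green agents have utility $1$ and strategic blue agents have utility at least $1/2$. Hence $x_i$ is neither green nor blue, and consequently neither is $y_i$. Some strategic blue agent is outside $M$, and she must be in a blue shelter. She has utility $1/2$, so at most half of the occupied neighbors of any empty node are blue.

The nodes $x_1$ and $x_2$ are not both red. Otherwise one of the leaves, say $y_1$, would be empty and would offer $1$ to the agent on $x_2$, who is adjacent to an enemy. So some $x_i$ is empty, and it offers at least $1/2$ to every red agent. Thus every strategic red agent has utility at least $1/2$. In particular, none of them is in a shelter or on $y_i$. The other trap has room for only two, so some red agent is in $M$. Each red agent in $M$ has a red neighbor, so the red nodes of $M$ form a connected set of size two or three.

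The free nodes of $M$ have degree three, so the bounds on utilities and offers above imply (P1)--(P3). Lemma~\ref{lem:spread} gives the required vertex cover.
\end{proof}

\begin{lemma}\label{lem:two}
\EE{} is NP-hard for $k=2$ on planar topologies of maximum degree four.
\end{lemma}

\begin{proof}
Obtain $M'$ from $M$ by attaching a free leaf $w$ to one port $p$ of a face ring. There are $\mu+4$ blue and $g$ green strategic agents. The topology consists of $M'$, green shelters, and \emph{cabins}. A cabin has a free node $x$ adjacent to a free leaf $y$, one stubborn blue agent and two stubborn green agents. The number of shelters and the number of cabins both exceed the number of strategic agents.

Given a vertex cover $C$ with $|C|\le s$, take the standard coloring and leave $w$ empty. The non-blue nodes of $M$ are $2|Y|$ junctions, $2|Y|+6|C|$ ports and some whole hexagons, so their number is even. Hence an even number of blue agents remain, and we use them to fill whole cabins. The remaining green agents go to shelters. Only the blue agents on $x$-nodes have utility below $1$. They have utility $1/2$ and are offered no more, so this is an equilibrium.

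Conversely, consider an equilibrium. Some shelter and some whole cabin are empty, so strategic green agents have utility $1$ and strategic blue agents have utility at least $1/3$. Thus the strategic blue agents outside $M'$ are in cabins, no strategic green agent is in a cabin, and a $y$-node is occupied only if its $x$-node is. At least three strategic blue agents are outside $M'$, so at least two $x$-nodes are blue. Their occupants have utility at most $1/2$. It follows that at most half of the occupied neighbors of any empty node of $M'$ are blue. It also follows from Lemma~\ref{lem:basic}(i) that every cabin is full or empty.

The number of strategic blue agents outside $M'$ is therefore even. It is not three, so $M'$ has a non-blue node. This node cannot be $w$ alone: if $p$ is blue, then $w$ can be neither green nor empty. So $M$ has a non-blue node.

Finally, if $p$ is empty, then so is $w$, because all strategic agents have positive utility. Thus every empty node of $M$ has at most three occupied neighbors, all in $M$. Properties (P1)--(P3) follow, and Lemma~\ref{lem:spread} applies with no red nodes.
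\end{proof}

\section{Games without Stubborn Agents}\label{sec:strategic}
Stubborn agents played a central role in the previous section. We now show that bounded degree suffices for hardness without them.

\begin{theorem}\label{thm:strategic}
For games with no stubborn agents, \EE{} is NP-complete
\begin{itemize}
\item on connected topologies of maximum degree $k+2$, for every $k\ge2$;
\item on connected planar topologies of maximum degree six, for $k=2$, even if there is only one empty node.
\end{itemize}
\end{theorem}

The two parts need different reductions, so each has its own lemma.

\begin{lemma}\label{lem:wall}
For every $k\ge2$, \EE{} is NP-hard for games with no stubborn agents on connected topologies of maximum degree $k+2$.
\end{lemma}

\begin{proof}
We reduce from \textsc{Minimum Bisection}, which is NP-complete \citep{GJS76}. Given a graph $H=(X,Y)$ with $|X|$ even and an integer $t$, it asks whether $X$ splits into two equal halves with at most $t$ edges between them. Adding a new edge between every two vertices increases all bisections equally. We may therefore assume that $H$ is a connected multigraph and that $1\le t\le|Y|$. Put $q=32k^2$ and $L=4q|Y|$.

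A \emph{wall} has nodes $(i,j)$ for $1\le i\le L$ and $1\le j\le 2L$. The node $(i,j)$ is adjacent to $(i,j+1)$, and also to $(i+1,j)$ if $i+j$ is even. Its \emph{rows} are the $L$ sets with fixed $i$, and its \emph{columns} are the $L$ sets with fixed $\lceil j/2\rceil$. Rows and columns are connected, and each row meets each column in two nodes.

The \emph{core} $K$ has one wall for each vertex of $H$. For each edge of $H$ we add $q$ \emph{links}. Each link joins the first node of a row in one of the two walls to the first node of a row in the other, and no row is used twice. Then $K$ has maximum degree three and $m=2L^2|X|$ nodes. The topology $G$ is obtained by attaching $k-1$ leaves to every core node. A core node and its leaves form a \emph{cluster}.

The red type and the blue type each have
\[
r=k(m-qt)/2-(k-1)
\]
agents. Each of the other $k-2$ types consists of a single agent, called a \emph{loner}. Note that $r\equiv1\pmod k$ and that the number of empty nodes is $h=k(qt+1)$.

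Suppose that $H$ has a bisection with at most $t$ crossing edges. Choose $qt/2$ core nodes on each side so that every crossing link has a chosen end. Fill the clusters of the unchosen nodes with red agents on one side and blue agents on the other. On each side, leave empty the leaves of one cluster whose row has no chosen node. Put the loners on leaves of a chosen node. All red and blue agents have utility $1$, and loners have utility $0$ everywhere, so this is an equilibrium.

For the converse we need a property of walls. Let $Z$ be a set of fewer than $L$ core nodes. After deleting $Z$ from a wall, the rows and columns that avoid $Z$ lie in a single component, which we call the \emph{trunk} of the wall. If a core node is in no trunk, then both its row and its column meet $Z$. So at most $2|Z|^2$ core nodes lie outside the trunks. Now fix an equilibrium.

\medskip\noindent{\bf In one of the two large types, all but at most one agent have utility $1$.}
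If an empty leaf has a red or blue parent, this follows from Lemma~\ref{lem:basic}(i), so assume that there is no such leaf. We claim that some red or blue agent $i$ is on a leaf and has utility $0$. If not, every cluster containing a red agent is filled with red agents and loners. Then $r\equiv-j\pmod k$ for some $0\le j\le k-2$, which contradicts $r\equiv1\pmod k$.

Say that $i$ is blue. By Lemma~\ref{lem:basic}(ii), no empty node is adjacent to any other blue agent. Let $Z$ consist of the core nodes of the clusters that contain $i$ or a loner, together with their neighbors in $K$. Then $|Z|<4k$, and no node outside the clusters of $Z$ is adjacent to $i$ or to a loner. If such a node is empty and has an occupied neighbor, then all its occupied neighbors are red, and Lemma~\ref{lem:basic}(i) proves the statement. Otherwise each trunk, together with its leaves, is entirely empty or entirely occupied. It has more than $h$ nodes, so it is occupied. Hence $h\le 2k|Z|^2<32k^3$, contrary to the choice of $q$.

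\medskip\noindent{\bf At most $qt+2$ core nodes are empty.}
By Lemma~\ref{lem:basic}(ii), the leaves with empty parents hold at most one agent of each type. So if $e$ core nodes are empty, then $ke-k\le h$, that is, $e\le qt+2$.

\medskip\noindent{\bf The equilibrium yields a bisection.}
Say that all red agents but at most one have utility $1$. Now let $Z$ consist of the empty core nodes and the core node of the cluster of the exceptional agent, if there is one. Then $|Z|\le qt+3\le L/2$. For each component of $K-Z$, either its clusters contain no red agent, or all its core nodes are red and its clusters contain only red agents. Let $j$ be the number of red trunks. Counting red agents gives
\[
|r-2kL^2j|\le 2k|Z|^2+h.
\]
Substituting the values of $r$ and $h$ and dividing by $k$, we obtain
\[
L^2\,\bigl|\,|X|-2j\,\bigr|\le 2|Z|^2+\tfrac32qt+2<L^2 .
\]
So exactly half of the trunks are red, which defines a bisection of $H$. Each link across this bisection forms a connected set together with its two rows. These sets are pairwise disjoint. Each of them meets $Z$, since otherwise it would join a red trunk to a trunk that is not red. Thus at most $(qt+3)/q<t+1$ edges of $H$ cross the bisection.
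\end{proof}

\begin{lemma}\label{lem:planar}
For $k=2$, \EE{} is NP-hard for games with no stubborn agents and one empty node on connected planar topologies of maximum degree six.
\end{lemma}

\begin{proof}
We return to the \textsc{Vertex Cover} instance $(H,s)$ and the triples of Section~\ref{sec:complexity}. As $H$ is cubic, every vertex cover has at least $|X|/2$ vertices, so we may assume that $|X|/2\le s<|X|$. Put $\lambda=14|Y|+9$ and build the following topology.
\begin{itemize}
\item Each element has a \emph{ring}, which is now a plain cycle with one port for each triple containing the element, in the order of the embedding. A face ring consists of its ports alone, and a vertex ring has length $\lambda$. Every ring node receives two leaves.
\item Each triple has a junction, adjacent to its three ports and to three leaves.
\item One edge of one face ring is subdivided by a new node $c$. The node $c$ receives one leaf and three further neighbors, each of which has two leaves.
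\end{itemize}
The topology is connected and planar. The junctions and $c$ have degree six, and all other nodes have degree at most five. There are $r=3\lambda s+\lambda$ red agents and $b=3\lambda(|X|-s)+1$ blue agents. Exactly one node is empty, and $10<b\le r$.

Suppose that $H$ has a vertex cover of size at most $s$, and enlarge it to a cover $C$ of size exactly $s$. Leave $c$ empty. Put blue agents on the leaf of $c$, and on the rings of $X\setminus C$ and their leaves. Put red agents everywhere else. Every red agent has utility at least $5/6$ and is offered at most $5/6$. The agent on the leaf of $c$ is offered $0$. Every other blue agent has utility at least $4/5$ and is offered $1/6$. So this is an equilibrium.

Conversely, consider an equilibrium with empty node $v$. The graph formed by the rings (including $c$) and the junctions stays connected after the deletion of any one node, because every edge and every face of $H$ keeps an intact triple. So if $v$ is a leaf with neighbor $p$, then at most nine nodes of $G-\{v,p\}$ lie outside its largest component. Lemma~\ref{lem:basic}(iv) then gives a type with at most ten agents, which is false. Lemma~\ref{lem:basic}(iii) excludes all the remaining nodes except $c$. Thus $v=c$.

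The agent on the leaf of $c$ has utility $0$. By Lemma~\ref{lem:basic}(ii), the other five neighbors of $c$ all belong to the opposite type, which we call $T$. These five agents are offered $4/5$ and have at most four occupied neighbors each, so they have utility $1$. All other agents of type $T$ are offered $5/6$. Hence an agent of type $T$ has at most one adjacent enemy if she is on a junction, and none otherwise.

It follows that each ring, apart from $c$, is either entirely of type $T$ together with its leaves, or contains no agent of type $T$. Let $A$ be the set of elements with rings of the first kind. It contains the face whose ring passes through $c$. If a port has type $T$, then so does its junction, and hence so does a second port of that junction. Thus $A$ violates no triple, and $A\cap X$ is a vertex cover by Lemma~\ref{lem:cover}. Finally, $3\lambda|A\cap X|\le|T|\le r<3\lambda(s+1)$, so this cover has size at most $s$.
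\end{proof}

Our last result concerns trees, where \citet[Theorem~4.3]{EGISV19} decide equilibrium existence in time $n^{O(k)}$.

\begin{theorem}\label{thm:tree}
On trees, \EE{} is NP-complete when $k$ is part of the input, and W[1]-hard with respect to $k$. Under the ETH, it cannot be solved in time $f(k)\,n^{o(k)}$ for any function $f$. These statements hold even if the tree has depth three, there are no stubborn agents, and only one node is empty.
\end{theorem}

\begin{proof}
\textsc{Bin Packing} asks whether items of positive integer sizes $a_1,\dots,a_m$ fit into $\kappa\ge2$ bins of capacity $B$. With numbers in unary, it is NP-complete \citep{GJ79} and W[1]-hard with respect to $\kappa$ \citep{JKMS13}. Under the ETH, it cannot be solved in time $2^{o(m)}B^{o(\kappa)}$, where $\kappa$ is treated as a constant \citep{BDW26}. It therefore suffices to construct an equivalent game with $k=\kappa+1$ types whose size is polynomial in $\kappa$ and $B$.

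After discarding trivial no-instances and adding items of size one, we may assume that $a_j\le B$ for all $j$ and that $\sum_j a_j=\kappa B$. Multiplying the sizes and the capacity by $k+1$, we may also assume that $a_j\ge k+1$. Put
\[
D=\kappa(B+k+1)+1,\qquad \sigma=D+B+k+1,\qquad d=\kappa D,\qquad \gamma=d\kappa\sigma .
\]
The root has $d$ children $u_1,\dots,u_d$, called \emph{hubs}; note that $d\ge m$. Each hub has $k$ leaf children and $\gamma$ children called \emph{fillers}. Each filler has $D-1$ leaf children. For $j\le m$, the hub $u_j$ has one more child, the \emph{item node} $j$, which has $a_j-1$ leaf children. A hub, filler or item node forms a \emph{cluster} together with its leaf children. There are $\kappa$ \emph{small} types with $\sigma$ agents each. One \emph{large} type has as many agents as are needed to leave exactly one node empty.

Suppose that the items can be packed, so that each bin is exactly full. Leave the root empty. Give small type $i$ the cluster of $u_i$, the cluster of one filler below $u_i$, and the clusters of the items in bin $i$. Give all other nodes to the large type. Agents on leaves have utility $1$. The root offers $0$ to the agents of small types on hubs. It offers $1/d$ to the other agents of small types, who have utility at least $1/2$. It offers at most $(d-\kappa)/d=1-1/D$ to agents of the large type. Such an agent on a hub or filler is adjacent to at most one enemy and at least $D-1$ friends. So this is an equilibrium.

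Conversely, consider an equilibrium with empty node $v$. By Lemma~\ref{lem:basic}(iii), $v$ is a leaf or the root.

\medskip\noindent{\bf The empty node is not a leaf.}
Suppose that $v$ is a leaf with parent $p$, and apply Lemma~\ref{lem:basic}(iv). The component of $G-\{v,p\}$ that contains the root has more than $\kappa\sigma$ nodes, so it contains an agent of the large type. Hence some subtrees rooted at children of $p$ other than $v$ have total size $\sigma-1$ if $p$ has a small type, or $\kappa\sigma$ if $p$ has the large type. If $p$ is a filler, any such total is at most $D-2$, which is too small. Otherwise its residue modulo $D$ is at most $B+k-1$. But $\sigma-1$ has residue $B+k$ and $\kappa\sigma$ has residue $D-1$, a contradiction.

\medskip\noindent{\bf Each small type occupies exactly one hub.}
We now know that the root is empty. An agent of a small type on a hub has utility at most $\sigma/\gamma\le1/d$. If a friend of hers were on another hub, the root would offer her at least $1/(d-1)$. So each small type occupies at most one hub.

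Suppose that fewer than $\kappa$ hubs have small types. If none does, then by Lemma~\ref{lem:basic}(i) all agents of the large type have utility $1$. They then occupy every node except the root, which is impossible. So some hub has a small type. As $\gamma>\kappa\sigma$, one of its fillers has the large type. The agent on that filler has utility at most $1-1/D$, and is offered more than $(d-\kappa)/d=1-1/D$, a contradiction.

\medskip\noindent{\bf The equilibrium yields a packing.}
Every type appears next to the root, so by Lemma~\ref{lem:basic}(ii) every leaf has the type of its parent. A small type thus occupies one hub cluster, some filler clusters, and item clusters of some total size $B'$. Counting its agents modulo $D$ gives $B'\equiv B\pmod D$. Since $0\le B'\le\kappa B<D$, we have $B'=B$. The $\kappa$ small types therefore occupy all the item clusters and divide them into $\kappa$ bins of size $B$.
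\end{proof}

\section{Conclusions}
With three or more types, equilibrium existence passes from trivial to NP-complete as the maximum degree grows from two to three, even on planar topologies. With two types it is hard at degree four, both on planar topologies and, separately, in the absence of stubborn agents. On trees, the exponent of the running time must grow linearly with the number of types unless the ETH fails.

The one pair $(k,\Delta)$ that we leave unclassified is $(2,3)$. Theorem~\ref{thm:example} shows that equilibria can fail to exist there. The reduction in Lemma~\ref{lem:three} does not seem to adapt, since with only two types a blue shelter would also give utility $1/2$ to the agents who are meant to be trapped. We also do not know whether the degree bounds in Theorem~\ref{thm:strategic} are optimal. Finally, it would be interesting to determine the complexity of the problem on the full rectangular grids of Schelling's original experiments.

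\end{document}
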